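\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sob}{\mathcal{S}}

\begin{document}

\title{An elementary proof of symmetry breaking for Sobolev minimizers\\
in a channel with a circular obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a long rectangular channel with a circular obstacle at its center, the optimal functions for the
embedding $H^1_0\subset L^4$ do not share the left-right symmetry of the domain. We prove this
theorem of Gazzola, Sperone and Weth by inserting two explicit test functions into the Sobolev
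inequality of the infinite strip. The proof uses no compactness argument, no Euler-Lagrange equation
and no maximum principle. We also recover in a few lines, with the sharp constant, their lower bound
for the growth of solenoidal extensions of a constant boundary velocity.
\end{abstract}

\section{Introduction}

The flow past a circular cylinder looks symmetric only as long as the stream is slow, see
\cite{Lienhard}. For the stationary Navier-Stokes equations, symmetry with respect to the axis of
the stream is guaranteed by uniqueness, and the usual uniqueness criteria compare the data with the
best constant of the embedding $H^1_0\subset L^4$, see \cite{GS}. This led Gazzola, Sperone and Weth
\cite{GSW} to study the symmetry of the functions attaining that constant. Their setting, which we
adopt together with their notation, is
$$
Q_R\doteq(-R,R)\times(-h,h)\,,\qquad \Omega_R\doteq Q_R\setminus\overline{B_1}\,,\qquad R>h>1\,,
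$$
where $B_1$ is the unit disk and $h$ is fixed. Their main result \cite[Theorem 3.1]{GSW} says that,
for all large $R$, the Sobolev constant of $\Omega_R$ strictly increases if only functions even in
$x$ are allowed. In particular, no minimizer is even.

Similar phenomena were known for semilinear elliptic equations in dumbbells \cite{Dancer}; for
hollow domains see also \cite{Kajikiya}. The closest earlier results are those of Wang and Wu
\cite{WW1,WW2,Wu} on nonsymmetric positive solutions of $-\Delta u+u=|u|^{p-2}u$ in symmetric
domains with two bumps or with a hole, which rest on the analysis of Palais-Smale sequences.
The proof in \cite{GSW} is also a compactness argument. The lemmas of Lions \cite{Lions} and of
Brezis-Lieb \cite{BL} show that minimizing sequences in the infinite strip converge up to
translations. For even sequences the translations stay bounded. The limit is then a minimizer in the
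strip which vanishes on $B_1$, and this is excluded through its Euler-Lagrange equation, elliptic
regularity and the strong maximum principle. One may ask:
\begin{center}
Does the symmetry breaking follow directly from the Sobolev inequality in the strip,\\
without any knowledge of its optimal functions?
\end{center}
We show that it does. Let $u\ge0$ be even, vanish on the obstacle and be almost optimal in the strip.
If $u$ is not small near the obstacle, we lower its Sobolev quotient by adding a small multiple of a
fixed function. If $u$ is small there, we lower the quotient by discarding the left half of $u$.
The first operation is a variational use of the Gaussian barrier of Hopf, see
\cite[Lemma 3.4]{GT}. The second exploits the familiar cost of splitting the mass in two, which
underlies \cite{Lions}. Our contribution is to apply both to a single almost optimal function, so
that no limit has to be extracted.

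Sections \ref{sec:const} and \ref{sec:break} contain the complete proof. Section \ref{sec:NS} is
independent and concerns the other asymptotic theorem of \cite{GSW}. No result of \cite{GSW} is used
in our proofs.

\section{Some Sobolev embedding constants}\label{sec:const}

Let $\Omega_\infty\doteq\R\times(-h,h)$ be the strip without obstacle, and let $\|\cdot\|_p$ be the
norm of $L^p(\Omega_\infty)$. Functions in $H^1_0(\Omega_R)$ are extended by zero, so that they
belong to $H^1_0(\Omega_\infty)$ and vanish in $B_1$. The Poincar\'e inequality in the variable $y$
and the embedding $H^1(\R^2)\subset L^p(\R^2)$ give
\begin{equation}\label{sob}
\|v\|_p\le C(p,h)\,\|\nabla v\|_2\qquad\forall v\in H^1_0(\Omega_\infty)\,,\quad 2\le p<\infty\,.
\end{equation}
This is the only fact we need beyond elementary calculus in Sobolev spaces. We set
\begin{equation}\label{quot}
\Sob_R\doteq\inf_{v\in H^1_0(\Omega_R)\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|_4^2}\,,\qquad
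\Sob_\infty\doteq\inf_{v\in H^1_0(\Omega_\infty)\setminus\{0\}}\frac{\|\nabla v\|_2^2}{\|v\|_4^2}\,,
\end{equation}
and note that $\Sob_\infty>0$ by \eqref{sob}. The following fact, which also appears in \cite{GSW},
comes from a standard translation argument.

\begin{proposition}\label{limit}
We have $\Sob_R\to\Sob_\infty$ as $R\to\infty$.
\end{proposition}
\begin{proof}
Clearly $\Sob_R\ge\Sob_\infty$. Given $\varepsilon>0$, by density some
$v\in\mathcal{C}^\infty_0(\Omega_\infty)$ has quotient less than $\Sob_\infty+\varepsilon$. A
horizontal translate of $v$ is supported in $\{x>1\}$, hence lies in $H^1_0(\Omega_R)$ for all large
$R$.
\end{proof}

\section{Symmetry breaking of the Sobolev minimizers}\label{sec:break}

Let $\Sob_{R,e}$ be the infimum of the quotient in \eqref{quot} over the nonzero
$v\in H^1_0(\Omega_R)$ such that $v(-x,y)=v(x,y)$.

\begin{theorem}\label{main}
There is $\delta>0$, depending only on $h$, such that
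\begin{equation}\label{gap}
\Sob_{R,e}\ge\Sob_\infty+\delta\qquad\forall R>h\,.
\end{equation}
Consequently, there is $R_0>0$ such that, for every $R>R_0$, one has $\Sob_{R,e}>\Sob_R$ and no
minimizer for $\Sob_R$ is even in $x$.
\end{theorem}
\begin{proof}
The second assertion follows from \eqref{gap} and Proposition \ref{limit}. To prove \eqref{gap},
suppose that $t\in(0,1]$ and that $u\in H^1_0(\Omega_R)$ is even in $x$, with
\begin{equation}\label{almost}
\|u\|_4=1\,,\qquad\|\nabla u\|_2^2\le\Sob_\infty+t^2\,.
\end{equation}
It suffices to bound $t$ from below by a positive constant depending only on $h$. Passing to $|u|$,
we may assume that $u\ge0$. We put $K\doteq(-1,1)\times(-h,h)$ and write $C$ for positive constants
depending only on $h$.

\medskip
\emph{First test function: $u$ is small in $K$.} With $r^2\doteq x^2+y^2$, let
$\psi\doteq(h^2-y^2)\,e^{-2r^2}$, a positive function in $H^1_0(\Omega_\infty)$. At the points of the
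strip where $r\ge1$,
\begin{equation}\label{barrier}
\Delta\psi=\big[(16r^2-8)(h^2-y^2)+16y^2-2\big]e^{-2r^2}\ge(8h^2-2)\,e^{-2r^2}>0\,.
\end{equation}
Since $u+t\psi\ge u\ge0$, we have $\|u+t\psi\|_4\ge1$. The definition of $\Sob_\infty$, an
integration by parts and \eqref{almost} then give
$$
\Sob_\infty\le\|\nabla(u+t\psi)\|_2^2
\le\Sob_\infty+t^2-2t\int_{\Omega_\infty}u\,\Delta\psi+t^2\|\nabla\psi\|_2^2\,,
$$
so that $\int_{\Omega_\infty}u\,\Delta\psi\le Ct$. As $u\ge0$ and $u=0$ in $B_1$, it follows from
\eqref{barrier} that $\int_Ku\le Ct$. Moreover $\|u\|_7\le C$ by \eqref{sob} and \eqref{almost}.
By the Cauchy-Schwarz inequality,
\begin{equation}\label{small}
\int_Ku^4\le\Big(\int_Ku\Big)^{1/2}\Big(\int_Ku^7\Big)^{1/2}\le Ct^{1/2}\,,
\qquad\text{hence}\qquad\|u\|_{L^2(K)}+\|u\|_{L^4(K)}\le Ct^{1/8}\,.
\end{equation}

\emph{Second test function: the right half of $u$.} Let $v\doteq\chi(x)\,u\in H^1_0(\Omega_\infty)$,
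where $\chi(x)\doteq\min\{\max\{x,0\},1\}$. Since $u$ is even, the region $\{x>0\}$ carries exactly
half of $\int u^4$ and half of $\int|\nabla u|^2$. By the triangle inequality, \eqref{almost} and
\eqref{small},
\begin{align*}
\|v\|_4&\ge2^{-1/4}-\|u\|_{L^4(K)}\ge2^{-1/4}-Ct^{1/8}\,,\\
\|\nabla v\|_2&\le2^{-1/2}\|\nabla u\|_2+\|u\|_{L^2(K)}\le2^{-1/2}\sqrt{\Sob_\infty}+Ct^{1/8}\,.
\end{align*}
Inserting these bounds into $\sqrt{\Sob_\infty}\,\|v\|_4\le\|\nabla v\|_2$, we obtain
$$
0<\big(2^{-1/4}-2^{-1/2}\big)\sqrt{\Sob_\infty}\le Ct^{1/8}\,,
$$
which is the required lower bound for $t$.
\end{proof}

\begin{remark}
The theorem also holds for vector fields $u\in H^1_0(\Omega_R)^2$. Indeed,
$|\nabla|u||\le|\nabla u|$, so the scalar and vector constants coincide and $|u|$ is a scalar
minimizer whenever $u$ is a vector one. For $R>R_0$, therefore, not even the modulus of a minimizer
is symmetric in $x$.
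\end{remark}

\begin{remark}
The same proof works with $L^p$ in place of $L^4$ for any $2<p<\infty$, the constants now depending
also on $p$. In \eqref{small} the powers $4$, $7$ and $1/8$ become $p$, $2p-1$ and $1/(2p)$, and the
last step uses $2^{-1/p}>2^{-1/2}$. This inequality fails for $p=2$, as it must, since the first
Dirichlet eigenfunction of $\Omega_R$ is even.
\end{remark}

\section{Solenoidal extensions for the Navier-Stokes equations}\label{sec:NS}

Consider a stationary flow in $\Omega_R$ with viscosity $\eta>0$, having velocity $(U,0)$ on
$\partial Q_R$, with $U>0$, and at rest on $\partial B_1$. The uniqueness criterion in
\cite[Theorem 4.1]{GSW} asks for a field $\Psi\in H^1(\Omega_R)^2$ such that
\begin{equation}\label{div}
\nabla\cdot\Psi=0\ \text{ in }\Omega_R\,,\qquad\Psi=(U,0)\ \text{ on }\partial Q_R\,,\qquad
\Psi=(0,0)\ \text{ on }\partial B_1
\end{equation}
and
\begin{equation}\label{crit}
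2\|\nabla\Psi\|_{L^2(\Omega_R)}+\sqrt{\Sob_R}\,\|\Psi\|_{L^4(\Omega_R)}<\eta\,\Sob_R\,.
\end{equation}
In \cite[Theorem 4.3]{GSW} it is shown, by contradiction, that
$\|\nabla\Psi\|_{L^2(\Omega_R)}+\|\Psi\|_{L^4(\Omega_R)}$ grows at least like a positive multiple of
$R^{1/4}$, however $\Psi$ is chosen. The classical conservation of flux along the channel gives a
stronger statement.

\begin{theorem}\label{flux}
Every $\Psi\in H^1(\Omega_R)^2$ satisfying \eqref{div} obeys
$\|\Psi\|_{L^4(\Omega_R)}\ge U\,(4hR)^{1/4}$. In particular, \eqref{crit} can hold only if
$U/\eta<\sqrt{\Sob_R}\,(4hR)^{-1/4}$.
\end{theorem}
\begin{proof}
We have $\nabla\cdot(x\Psi)=\Psi_1$. If $\nu$ is the outer unit normal, the divergence theorem and
H\"older's inequality yield
$$
4hR\,U=\int_{\partial\Omega_R}x\,\Psi\cdot\nu=\int_{\Omega_R}\Psi_1
\le(4hR)^{3/4}\,\|\Psi\|_{L^4(\Omega_R)}\,.
$$
The second assertion follows by dropping the first term in \eqref{crit}.
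\end{proof}

\begin{remark}
The constant is asymptotically sharp, since the extensions constructed in \cite[Theorem 4.2]{GSW}
satisfy $\|\Psi\|_{L^4(\Omega_R)}^4=U^4\,(4hR+O(1))$ as $R\to\infty$.
\end{remark}

\begin{remark}
The argument in \cite{GSW} gives the rate $R^{1/4}$ also for scalar functions $w\in H^1(\Omega_R)$
equal to $U$ on $\partial Q_R$ and to $0$ on $\partial B_1$. This follows from the triangle
inequality. If $w$ is extended by zero in $B_1$, then $U-w\in H^1_0(Q_R)$, and therefore
$$
U\,(4hR)^{1/4}\le\|w\|_{L^4(Q_R)}+\|U-w\|_{L^4(Q_R)}
\le\|w\|_{L^4(\Omega_R)}+\Sob_\infty^{-1/2}\,\|\nabla w\|_{L^2(\Omega_R)}\,.
$$
\end{remark}

\end{document}
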